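\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\tr}{\operatorname{Tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The spectral shift function at high energies]
{Scaling, the heat trace, and the spectral shift function at high energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the complete high-energy expansion of the spectral
shift function for the Schr\"odinger operator in $\R^d$ whose potential is a
symbol of order less than $-d$. Neither the scattering matrix nor microlocal
analysis is used. The trace identities of integer order come out of the same
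computation.
\end{abstract}

\maketitle

%***********************************************************
\section{Introduction}
%***********************************************************

Let $H_0=-\Delta$ and $H=-\Delta+v(x)$ act in $L_2(\R^d)$, $d\geq1$. The
spectral shift function (SSF) $\xi(\lambda)$ of this pair is determined by the
Lifshitz--Kre\u{\i}n trace formula \cite{Kr}
\begin{equation}\label{TF}
\tr\bigl(f(H)-f(H_0)\bigr)=\int_{-\infty}^\infty\xi(\lambda)f'(\lambda)\,d\lambda
\end{equation}
and by the requirement that it vanish near $-\infty$. Suppose that $v$ is real
and that, for all multi-indices $\kappa$,
\begin{equation}\label{symb}
|\partial^\kappa v(x)|\leq C_\kappa\langle x\rangle^{-\rho-|\kappa|},
\qquad \rho>d,\qquad \langle x\rangle=(1+|x|^2)^{1/2}.
\end{equation}
Then $\xi$ is smooth for $\lambda>0$, and as $\lambda\to\infty$ it has the
asymptotic expansion (AE)
\begin{equation}\label{AE}
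\xi(\lambda)\sim\sum_{n=0}^\infty\xi_n\lambda^{d/2-1-n},\qquad
\xi_n=-\frac{\mathbf g_{n+1}}{(4\pi)^{d/2}\,\Gamma(d/2-n)},
\end{equation}
which may be differentiated any number of times. Here $\mathbf g_n$ are the
heat invariants of $H$. This is the main result of D.~R.~Yafaev's paper
\cite[Theorems 6.1 and 6.5]{Y}, and our goal is to prove it in a simpler way.

For smooth compactly supported potentials, the AE is due to Buslaev, Colin de
Verdi\`ere, Guillop\'e and Popov; see \cite{Col} and the references in
\cite{Rob1}. Under assumption \eqref{symb} it was first obtained by Robert
\cite{Rob1,Rob2}, with microlocal methods. The proof in \cite{Y} passes through
the Birman--Kre\u{\i}n formula. It depends on a theorem, proved elsewhere, that
describes the scattering matrix at high energies as a pseudo-differential
operator on the sphere. It also needs a separate proof, by regularized
determinants, that $\xi$ is continuous. Vasy and Wang \cite{VW}, who treat
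many-body systems with Schwartz potentials, first show by microlocal resolvent
estimates that the SSF is a symbol, and then expand it by a perturbation series.
We mention also the stationary approach to the semiclassical problem in
\cite{ADF} and the derivation of the non-decaying terms of \eqref{AE} from a
pseudo-differential resolvent expansion in \cite{Al}.

As in \cite{VW}, we begin by proving that $\xi$ is a symbol, but here this step
is elementary. In Section~3 we write $\xi(\lambda)$ as an explicit trace which,
for fixed $\lambda$, is a smooth function of the potential. A change of
$\lambda$ is the same as a dilation of the potential. Thus all derivatives in
$\lambda$ fall on $v$, and no resolvent has to be differentiated in the energy.
In Section~4 we read off from an explicit series that the Laplace transform of
$\xi$ equals $t^{-d/2}\Phi(t)$, with $\Phi$ smooth in the \emph{closed}
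half-plane $\Re t\geq0$. In Section~5 these two facts and the Riemann--Lebesgue
lemma give \eqref{AE}; see Theorem~\ref{main}. No parametrix, propagation
estimate or pseudo-differential calculus enters. The results we take for granted
are listed in Section~2. They are the existence of the SSF, the limiting
absorption principle and the Feynman--Kac formula, and none of them involves any
smoothness of $v$. In Section~6 we obtain the trace identities of integer order
and the AE of the resolvent trace in the cut plane
\cite[Theorems 7.1 and 6.4]{Y}. The regularized SSF and the identities of
half-integer order, also studied in \cite{Y}, are not considered.

The ingredients are known separately, and our contribution is to combine them.
The averaging formula of Section~3 belongs to Birman and Solomyak \cite{BS}; for
its use together with the limiting absorption principle, see \cite{AD}.
Dilations were applied to the energy dependence of scattering data by Jensen
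\cite{Jen}, and in infinitesimal form they are also behind Robert's formula for
$\xi'$. The series of Section~4 goes back to It\^o \cite{Ito}. It was used for
heat invariants by Ba\~nuelos and S\'a Barreto \cite{BSB} and for complex time
by Harg\'e \cite{Ha}. Finally, it is a standard idea to recover spectral
asymptotics from the singularity of a trace at time zero (see, e.g., \cite{PP}).
What we need from these sources is proved below.

%***********************************************************
\section{Classical facts}
%***********************************************************

{\bf 1.}
Until subs.~3 of \S3 we assume only that $v$ is real and measurable and that
\begin{equation}\label{decay}
|v(x)|\leq C\langle x\rangle^{-\rho},\qquad\rho>d.
\end{equation}
Functions are identified with multiplication operators. We write
\[
v=GwG,\qquad G=\langle x\rangle^{-\rho/2}\in L_2(\R^d),\qquad w\in L_\infty(\R^d).
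\]
The operator norm is denoted by $\|\cdot\|$ and the trace norm by
$\|\cdot\|_1$. The first fact is the existence of the SSF (see \cite[Ch.~8]{Y1}
and \cite[Ch.~9]{Y2}).

\begin{proposition}\label{Krein}
Let $m>d/2-1$ be a positive integer. There is a real function $\xi$ with
$(1+|\lambda|)^{-m-1}\xi\in L_1(\R)$ such that $f(H)-f(H_0)$ is of trace class
and \eqref{TF} holds for $f(\lambda)=e^{-t\lambda}$, $t>0$, and for
$f(\lambda)=(\lambda-z)^{-m}$, $z\notin[-\|v\|,\infty)$. If $\lambda<0$, then
$-\xi(\lambda)$ is the number of eigenvalues of $H$ below $\lambda$.
\end{proposition}

In particular, \eqref{TF} prescribes the Laplace transform of $\xi$, and so it
determines $\xi$ almost everywhere.

\medskip

{\bf 2.}
The second fact is the limiting absorption principle, together with Kato's
theorem on the absence of positive eigenvalues (see \cite{Ag,Ka} or
\cite[Chs.~1, 6, 7]{Y2}). It holds for every $\rho>1$.

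\begin{proposition}\label{LAP}
The function $B(z)=G(H_0-z)^{-1}G$, $\Im z>0$, extends continuously in the
operator norm to the points $z=\lambda>0$, and $\|B(\lambda)\|\to0$ as
$\lambda\to\infty$. The operator $I+B(\lambda)w$ has a bounded inverse for every
$\lambda>0$ and every real $w\in L_\infty$.
\end{proposition}

{\bf 3.}
The third fact is the Feynman--Kac formula (see \cite{Si1,Si2}). Let
$b(\sigma)$, $0\leq\sigma\leq1$, be the Brownian bridge in $\R^d$. Its components
are independent centered Gaussian processes with covariance
$\min\{\sigma,\sigma'\}-\sigma\sigma'$, and $\max|b|$ has finite moments of all
orders. Put $P_0(x,y;t)=(4\pi t)^{-d/2}e^{-|x-y|^2/(4t)}$.

\begin{proposition}\label{FK}
For $t>0$, the operator $e^{-tH}$ has the continuous kernel $P=P_0F$, where
\begin{equation}\label{F}
F(x,y;t)=\EE\exp\Bigl(-t\int_0^1
v\bigl(y+\sigma(x-y)+\sqrt{2t}\,b(\sigma)\bigr)\,d\sigma\Bigr).
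\end{equation}
In particular, $0\leq P\leq e^{t\|v\|}P_0$.
\end{proposition}

The trace of a trace-class operator with a continuous kernel is the integral of
this kernel over the diagonal \cite{Br}. Therefore
\begin{equation}\label{Lap}
\int_{-\infty}^\infty\xi(\lambda)e^{-t\lambda}\,d\lambda
=-\frac1t\int_{\R^d}\bigl(P(x,x;t)-P_0(x,x;t)\bigr)\,dx,\qquad t>0.
\end{equation}

%***********************************************************
\section{Spectral averaging and scaling}
%***********************************************************

{\bf 1.}
We first derive the Birman--Solomyak formula. Let $H_s=H_0+sv$, $0\leq s\leq1$,
and let $P_s$ and $E_s$ be the heat kernel and the spectral measure of $H_s$. By
Duhamel's formula,
\[
\partial_sP_s(x,x;t)=-\int_0^t\int_{\R^d}P_s(x,y;\tau)\,v(y)\,P_s(y,x;t-\tau)\,dy\,d\tau.
\]
We integrate over $x$ and $s$ and use the semigroup property. Fubini's theorem
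applies because $P_s\leq e^{t\|v\|}P_0$ and $v\in L_1$. In view of \eqref{Lap},
the result is
\[
\int_{-\infty}^\infty\xi(\lambda)e^{-t\lambda}\,d\lambda
=\int_0^1\int_{\R^d}v(y)P_s(y,y;t)\,dy\,ds
=\int_0^1\tr\bigl(wGe^{-tH_s}G\bigr)\,ds.
\]
Here the Hilbert--Schmidt norms of $Ge^{-tH_s/2}$ are bounded uniformly in $s$,
by the same estimate of $P_s$. So the right-hand side is the absolutely
convergent Laplace transform of the measure $\int_0^1\tr(wGE_s(\cdot)G)\,ds$. By
the uniqueness theorem for such transforms,
\begin{equation}\label{BSf}
\int_\Lambda\xi(\lambda)\,d\lambda=\int_0^1\tr\bigl(wGE_s(\Lambda)G\bigr)\,ds
\end{equation}
for every bounded interval $\Lambda$.

\medskip

{\bf 2.}
Next we find the density of this measure for $\lambda>0$. Put
$\psi_p(x)=G(x)e^{ip\cdot x}$. The Fourier transform gives
\[
A(\lambda):=\pi^{-1}\Im B(\lambda)
=\frac{\lambda^{d/2-1}}{2(2\pi)^d}\int_{\mathbb S^{d-1}}
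(\,\cdot\,,\psi_{\sqrt\lambda\,\omega})\,\psi_{\sqrt\lambda\,\omega}\,d\omega.
\]
The map $p\mapsto\psi_p\in L_2$ is continuous and has constant norm. Hence
$A(\lambda)$ is continuous in the trace norm, and
\begin{equation}\label{A}
\|A(\lambda)\|_1\leq C\lambda^{d/2-1}.
\end{equation}
Set $K_s(z)=(I+sB(z)w)^{-1}$. The resolvent identity reads
$G(H_s-z)^{-1}G=K_s(z)B(z)$, and
\[
K_sB-B^*K_s^*=K_s\bigl(B(I+swB^*)-(I+sBw)B^*\bigr)K_s^*=K_s(B-B^*)K_s^*.
\]
By Proposition~\ref{LAP} and Stone's formula, it follows that
\[
GE_s(\Lambda)G=\int_\Lambda K_s(\lambda)A(\lambda)K_s(\lambda)^*\,d\lambda
\]
for compact intervals $\Lambda\subset(0,\infty)$. The integrand is continuous in
$(s,\lambda)$ in the trace norm. Substitution into \eqref{BSf} proves the
following statement, which contains \cite[Theorem 3.13]{Y}.

\begin{proposition}\label{rep}
Under assumption \eqref{decay}, the SSF is continuous for $\lambda>0$ and
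\begin{equation}\label{xi}
\xi(\lambda)=\int_0^1\tr\bigl(w\,K_s(\lambda)A(\lambda)K_s(\lambda)^*\bigr)\,ds,
\qquad K_s(\lambda)=(I+sB(\lambda)w)^{-1}.
\end{equation}
\end{proposition}

{\bf 3.}
The operators $A(\lambda)$ and $B(\lambda)$ in \eqref{xi} do not depend on the
potential. This allows us to differentiate $\xi$ by scaling.

\begin{theorem}\label{symbol}
Under assumption \eqref{symb}, $\xi\in C^\infty(0,\infty)$, and for every
$j\geq0$
\begin{equation}\label{est}
\xi^{(j)}(\lambda)=O(\lambda^{d/2-1-j}),\qquad\lambda\to\infty.
\end{equation}
\end{theorem}

Indeed, let $v_a(x)=a^{-1}v(a^{-1/2}x)$ for $1/2\leq a\leq2$. A unitary dilation
takes the pair $H_0$, $H$ into the pair $aH_0$, $a(H_0+v_a)$. Indicating the
dependence on the potential, we therefore have
\begin{equation}\label{scal}
\xi(a\lambda;v)=\xi(\lambda;v_a).
\end{equation}
The right-hand side is given by \eqref{xi} with $w$ replaced by
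$w_a=\langle x\rangle^\rho v_a$. Since
\[
(-a\partial_a)^jv_a=\bigl((1+\tfrac12\,x\cdot\nabla)^jv\bigr)_a,
\]
condition \eqref{symb} shows that each derivative $\partial_a^jw_a(x)$ is
bounded in $(a,x)$. Thus $w_a$ is a $C^\infty$ function of $a$ in the operator
norm. The same is then true of $K_s$, and
$\partial_aK_s=-sK_sB(\partial_aw_a)K_s$. By \eqref{scal}, $\xi$ is smooth.

Now differentiate \eqref{scal} $j$ times at $a=1$. This expresses
$\lambda^j\xi^{(j)}(\lambda)$ as the integral over $s$ of a finite sum of traces
of products. Each product contains exactly one factor $A(\lambda)$. The other
factors are $K_s$, $sB$, their adjoints, and the operators
$\partial_a^lw_a|_{a=1}$, $0\leq l\leq j$. They are all bounded uniformly in $s$
and in large $\lambda$, because $\|B(\lambda)\|\to0$. So \eqref{est} follows from
\eqref{A}.

%***********************************************************
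\section{The heat trace for complex time}
%***********************************************************

From now on we assume \eqref{symb}. Only subs.~1 is needed for the existence of
the AE. In subs.~2 we identify the coefficients with the heat invariants.

\medskip

{\bf 1.}
Write $v(x)=\int e^{ix\cdot\eta}\hat v(\eta)\,d\eta$. All derivatives of $v$ are
integrable, so $\hat v$ is continuous and decays faster than any power of
$|\eta|$. Expanding the exponential in \eqref{F}, we get
\[
\int_{\R^d}\bigl(F(x,x;t)-1\bigr)dx=\sum_{l=1}^\infty\frac{(-t)^l}{l!}
\int_{[0,1]^l}\EE\int_{\R^d}\prod_{j=1}^lv\bigl(x+\sqrt{2t}\,b(\sigma_j)\bigr)\,dx\,d\sigma.
\]
The convergence is absolute since $v\in L_1\cap L_\infty$. For any points
$y_1,\dots,y_l$,
\[
\int_{\R^d}\prod_{j=1}^lv(x+y_j)\,dx
=(2\pi)^d\int\prod_{j=1}^le^{iy_j\cdot\eta_j}\hat v(\eta_j)\,d\eta.
\]
Here and below $\eta_l=-\eta_1-\dots-\eta_{l-1}$ and
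$d\eta=d\eta_1\cdots d\eta_{l-1}$; for $l=1$ one just sets $\eta_1=0$. The random
variable $Z=\sum_jb(\sigma_j)\cdot\eta_j$ is centered and Gaussian. Hence
$\EE\,e^{i\sqrt{2t}Z}=e^{-tQ_l}$, where
\[
Q_l=\EE Z^2=\sum_{j,k=1}^l\bigl(\min\{\sigma_j,\sigma_k\}-\sigma_j\sigma_k\bigr)\,
\eta_j\cdot\eta_k,\qquad 0\leq Q_l\leq\prod_{j=1}^l(1+|\eta_j|)^2.
\]
Thus \eqref{Lap} takes the form
\begin{equation}\label{LapPhi}
\int_{-\infty}^\infty\xi(\lambda)e^{-t\lambda}\,d\lambda=t^{-d/2}\Phi(t)
\end{equation}
with
\begin{equation}\label{Phi}
\Phi(t)=\pi^{d/2}\sum_{l=1}^\infty\frac{(-t)^{l-1}}{l!}
\int_{[0,1]^l}\int e^{-tQ_l}\prod_{j=1}^l\hat v(\eta_j)\,d\eta\,d\sigma.
\end{equation}

Since $Q_l\geq0$, we have $|e^{-tQ_l}|\leq1$ whenever $\Re t\geq0$. For such $t$,
the $k$-th derivative of the double integral in \eqref{Phi} is bounded by
$M_k^l$, where $M_k$ is the larger of the $L_1$ and $L_\infty$ norms of
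$(1+|\eta|)^{2k}\hat v(\eta)$. Because of the factor $1/l!$, the series and all
its derivatives converge uniformly on bounded subsets of this half-plane. The
left-hand side of \eqref{LapPhi} is holomorphic for $\Re t>0$, so we arrive at

\begin{proposition}\label{heat}
Identity \eqref{LapPhi} holds for $\Re t>0$. The function $\Phi$ is holomorphic
there, and it extends continuously, with all its derivatives, to $\Re t\geq0$.
\end{proposition}

We put $\phi_n=\Phi^{(n)}(0)/n!$.

\medskip

{\bf 2.}
The heat invariants are the numbers $\mathbf g_n=\int g_n(x,x)\,dx$, $n\geq1$,
where $g_0=1$ and
\begin{equation}\label{g}
g_{n+1}(x,y)=\int_0^1\sigma^n\bigl((\Delta-v)g_n\bigr)(y+\sigma(x-y),y)\,d\sigma.
\end{equation}
The operator $\Delta-v$ acts in the first variable. Let us check that
\begin{equation}\label{phig}
\phi_n=-(4\pi)^{-d/2}\mathbf g_{n+1}.
\end{equation}

Replace $\sqrt t$ by $\tau$ in \eqref{F}. This gives a smooth function of
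$(x,y,\tau)\in\R^{2d+1}$, which is even in $\tau$ because $b$ and $-b$ have the
same law. Its Taylor series at $\tau=0$ can thus be written as
$\sum g_n(x,y)t^n$, with smooth coefficients and $g_0=1$. The heat equation for
$P_0F$ means that $t\partial_tF+(x-y)\cdot\nabla_xF=t(\Delta-v)F$. Therefore
\[
(n+1)g_{n+1}+(x-y)\cdot\nabla_xg_{n+1}=(\Delta-v)g_n,
\]
and integration along the segment from $y$ to $x$ shows that these coefficients
satisfy \eqref{g}. For $|\tau|\leq1$ and $k\geq0$, the $k$-th derivative in $\tau$
of $F(x,x;\tau^2)-1$ is bounded by
\[
C_k\,\EE\Bigl((1+\max|b|)^k\sum_{|\kappa|\leq k}\int_0^1
\bigl|(\partial^\kappa v)(x+\sqrt2\,\tau b(\sigma))\bigr|\,d\sigma\Bigr).
\]
The integral of this bound over $x$ is finite and does not depend on $\tau$. So
Taylor's formula with integral remainder may be integrated over $x$. Since
$\Phi(t)=-(4\pi)^{-d/2}t^{-1}\int(F(x,x;t)-1)\,dx$, this proves \eqref{phig}.

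%***********************************************************
\section{The asymptotic expansion of the SSF}
%***********************************************************

{\bf 1.}
Theorem~\ref{symbol} and Proposition~\ref{heat} are joined by a simple
Tauberian argument. We write $\widetilde u(\tau)=\int u(\lambda)e^{-i\tau\lambda}d\lambda$
for the Fourier transform on the line, taken in the sense of distributions.

\begin{lemma}\label{Taub}
Let $u\in L_1^{\rm loc}(\R)$ vanish near $-\infty$ and be smooth near $+\infty$,
with $u^{(j)}$ integrable near $+\infty$ for all large $j$. Suppose that the
Laplace transform $L(t)=\int u(\lambda)e^{-t\lambda}d\lambda$ extends continuously
from $\Re t>0$ to $\Re t\geq0$. Then $u^{(j)}(\lambda)\to0$ as
$\lambda\to\infty$ for every $j\geq0$.
\end{lemma}

Indeed, $u$ grows at most polynomially, so $e^{-\varepsilon\lambda}u\to u$ in
$\mathcal S'(\R)$ as $\varepsilon\to+0$. Hence $\widetilde u(\tau)=L(i\tau)$ is a
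continuous function. Let $h\in C^\infty(\R)$ coincide with $u$ outside a bounded
interval. Then $u-h\in L_1$, so $\widetilde h$ is continuous as well. For all
large $j$ we have $h^{(j)}\in L_1$, and so $\tau^j\widetilde h(\tau)$ is bounded.
It follows that $\tau^j\widetilde h\in L_1$ for all $j\geq0$. It remains to apply
Fourier inversion and the Riemann--Lebesgue lemma.

\medskip

{\bf 2.}
We can now prove the main result.

\begin{theorem}\label{main}
Let $d\geq1$, and let a real potential $v$ satisfy \eqref{symb}. Then
$\xi\in C^\infty(0,\infty)$, and for all $N,j\geq0$
\begin{equation}\label{AEN}
\frac{d^j}{d\lambda^j}\Bigl(\xi(\lambda)-\sum_{n=0}^{N-1}\xi_n\lambda^{d/2-1-n}\Bigr)
=O(\lambda^{d/2-1-N-j}),\qquad\lambda\to\infty,
\end{equation}
where
\begin{equation}\label{coef}
\xi_n=\frac{\phi_n}{\Gamma(d/2-n)}=-\frac{\mathbf g_{n+1}}{(4\pi)^{d/2}\,\Gamma(d/2-n)}.
\end{equation}
For even $d$, the coefficients with $n\geq d/2$ vanish.
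\end{theorem}

To see this, define $\xi_n$ by \eqref{coef}; the two expressions agree by
\eqref{phig}. Let $\lambda_+^\alpha$ equal $\lambda^\alpha$ for $\lambda>0$ and
zero otherwise. For an integer $k\geq0$, set
\begin{equation}\label{uk}
u_k(\lambda)=\lambda^k\xi(\lambda)-\sum_{0\leq n<k+d/2}\xi_n\lambda_+^{k+d/2-1-n}.
\end{equation}
All exponents here exceed $-1$, so $u_k\in L_1^{\rm loc}$. By
Theorem~\ref{symbol}, $u_k^{(j)}$ is integrable near $+\infty$ if $j>k+d/2$. The
$n$-th term of the sum in \eqref{uk} has the Laplace transform
\[
\phi_n\frac{\Gamma(k+d/2-n)}{\Gamma(d/2-n)}\,t^{n-d/2-k}
=(-\partial_t)^k\bigl(\phi_nt^{n-d/2}\bigr).
\]
Let $q$ be the least integer with $q\geq k+d/2$. By Proposition~\ref{heat} and
Taylor's formula, $\Phi(t)=\sum_{n<q}\phi_nt^n+t^q\Phi_q(t)$, where $\Phi_q$ and
all its derivatives are continuous for $\Re t\geq0$ and $\Phi_q(0)=\phi_q$. In
view of \eqref{LapPhi}, the Laplace transform of $u_k$ is therefore
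\[
L_k(t)=(-\partial_t)^k\bigl(t^{q-d/2}\Phi_q(t)\bigr).
\]
The exponent $q-d/2$ equals $k+1/2$ for odd $d$ and $k$ for even $d$. Hence $L_k$
is continuous for $\Re t\geq0$, and
\begin{equation}\label{L0}
L_k(0)=0\quad(d\text{ odd}),\qquad
L_k(0)=(-1)^kk!\,\phi_{k+d/2}\quad(d\text{ even}).
\end{equation}

By Lemma~\ref{Taub}, $u_k$ and all its derivatives tend to zero at $+\infty$.
Dividing by $\lambda^k$, we find that the function
\[
\xi(\lambda)-\sum_{0\leq n<k+d/2}\xi_n\lambda^{d/2-1-n}
\]
and all its derivatives are $o(\lambda^{-k})$. Taking $k=N+j+1$ and moving the
terms with $n\geq N$ into the remainder, we obtain \eqref{AEN}. The theorem is
proved.

\begin{remark}
Of condition \eqref{symb} we have used only that
$(x\cdot\nabla)^jv=O(\langle x\rangle^{-\rho})$ for all $j\geq0$ and that all
derivatives of $v$ lie in $L_1\cap L_\infty$. For example, if $d\geq2$, the
theorem also holds for $v(x)=\langle x_1\rangle^{-\rho}\chi(x_2,\dots,x_d)$ with
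real $\chi\in C_0^\infty$ and $\rho>d$.
\end{remark}

{\bf 3.}
In \cite[Theorem 6.5]{Y} the coefficients are written in a second form, which we
now recover. Let $X_0=I$ and $X_{l+1}=X_lH_0-HX_l=[X_l,H_0]-vX_l$. By induction,
$X_l=\sum_{|\beta|\leq l-1}p_{\beta,l}(x)\partial^\beta$ for $l\geq1$, with smooth
coefficients in $L_1\cap L_\infty$. For a positive integer $m>d/2-1$, put
\[
\mathbf r_n^{(m)}=(2\pi)^{-d}\sum_{|\alpha|\leq n}(-1)^{|\alpha|}
\binom{|\alpha|+n+m}{m-1}c_{\alpha,|\alpha|+n+m+1}
\int_{\R^d}p_{2\alpha,n+|\alpha|+1}(x)\,dx,
\]
where $c_{\alpha,k}=\int\eta^{2\alpha}(1+|\eta|^2)^{-k}d\eta$.

\begin{proposition}
For all $n\geq0$,
\begin{equation}\label{rg}
\mathbf r_n^{(m)}=\frac{\Gamma(n+m+1-d/2)}{(4\pi)^{d/2}(m-1)!}\,\mathbf g_{n+1}.
\end{equation}
Consequently, if $d$ is odd or $n<d/2$, then
$\mathbf r_n^{(m)}=-m\,\mathsf B(d/2-n,\,n+m+1-d/2)\,\xi_n$, where $\mathsf B$ is
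the beta function.
\end{proposition}

Indeed, apply Taylor's formula to $\tau\mapsto e^{-\tau H}e^{-(t-\tau)H_0}$, acting
on Schwartz functions (cf.\ \cite{HP}). This gives
\[
e^{-tH}=\sum_{l=0}^N\frac{t^l}{l!}X_le^{-tH_0}
+\frac1{N!}\int_0^t\tau^Ne^{-(t-\tau)H}X_{N+1}e^{-\tau H_0}\,d\tau.
\]
For $0<\tau<t\leq1$, the kernel of $X_{N+1}e^{-\tau H_0}$ is bounded by
$C\tau^{-(N+d)/2}$, and the operators $e^{-(t-\tau)H}$ are uniformly bounded in
$L_\infty$. So for $N\geq d$ the kernel of the remainder is $O(t^{1+(N-d)/2})$.
Let $\gamma_\alpha=\int\eta^{2\alpha}e^{-|\eta|^2}d\eta$. On the diagonal, the
kernel of $\partial^\beta e^{-tH_0}$ equals
$(2\pi)^{-d}(-1)^{|\alpha|}\gamma_\alpha t^{-d/2-|\alpha|}$ if $\beta=2\alpha$, and
it is zero if $\beta$ has an odd component. Comparing the coefficients of
$t^{n+1-d/2}$, we find that
\[
(4\pi)^{-d/2}g_{n+1}(x,x)=(2\pi)^{-d}\sum_{|\alpha|\leq n}
\frac{(-1)^{|\alpha|}\gamma_\alpha}{(n+|\alpha|+1)!}\,p_{2\alpha,n+|\alpha|+1}(x).
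\]
Since $c_{\alpha,k}=\gamma_\alpha\Gamma(k-|\alpha|-d/2)/(k-1)!$, integration over
$x$ yields \eqref{rg}. The last assertion follows from \eqref{coef}.

%***********************************************************
\section{Trace identities and the resolvent}
%***********************************************************

{\bf 1.}
As in \cite{Col,Y}, the trace identities come from the heat trace. Here they are
already contained in \eqref{L0}. By Theorem~\ref{main},
$u_k(\lambda)=O(\lambda^{-3/2})$ as $\lambda\to\infty$. Hence $u_k\in L_1(\R)$
and $\int u_k\,d\lambda=L_k(0)$. Let $\lambda_j$ be the negative eigenvalues of
$H$, repeated according to multiplicity. By Proposition~\ref{Krein},
\[
\int_{-\infty}^0u_k(\lambda)\,d\lambda=\frac1{k+1}\sum_j\lambda_j^{k+1}.
\]
The sum may be infinite for $d=1$, but it converges because
$\xi\in L_1^{\rm loc}$. Taking $k=n-1$ and using \eqref{phig}, we obtain

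\begin{theorem}
Under assumption \eqref{symb}, for $n=1,2,\dots$, the quantity
\[
\int_0^\infty\Bigl(\xi(\lambda)-\sum_{0\leq l<n-1+d/2}\xi_l\lambda^{d/2-1-l}\Bigr)
\lambda^{n-1}\,d\lambda+\frac1n\sum_j\lambda_j^n
\]
equals $0$ for odd $d$ and $(-1)^n(4\pi)^{-d/2}(n-1)!\,\mathbf g_{n+d/2}$ for
even $d$.
\end{theorem}

{\bf 2.}
The same functions $u_k$ give the AE of the resolvent trace up to the spectrum.

\begin{theorem}
Let \eqref{symb} hold, and let $m>d/2-1$ be a positive integer. Then
\begin{equation}\label{res}
\tr\bigl((H-z)^{-m}-(H_0-z)^{-m}\bigr)\sim
\sum_{n=0}^\infty\mathbf r_n^{(m)}(-z)^{d/2-m-n-1}
\end{equation}
as $|z|\to\infty$, uniformly in $\mathbb C\setminus[0,\infty)$.
\end{theorem}

Indeed, by complex conjugation and continuity we may suppose that $\Im z>0$. Put
$J_k(z)=\int u_k(\lambda)(\lambda-z)^{-1}d\lambda$, and write $u_k=h+(u_k-h)$ as
in the proof of Lemma~\ref{Taub}. The contribution of $h$ to $J_k$ is
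$i\int_0^\infty e^{i\tau z}\widetilde h(\tau)\,d\tau$, and $u_k-h$ has compact
support. Therefore $J_k$ and all its derivatives are bounded for large $|z|$.

By \eqref{uk}, $\lambda u_k=u_{k+1}+\beta_k\lambda_+^{-1/2}$, where
$\beta_k=\xi_{k+(d+1)/2}$ for odd $d$ and $\beta_k=0$ for even $d$. Hence
$zJ_k=J_{k+1}+\pi\beta_k(-z)^{-1/2}-L_k(0)$, and by iteration
\[
J_0(z)=\sum_{k=0}^{N-1}z^{-k-1}\bigl(\pi\beta_k(-z)^{-1/2}-L_k(0)\bigr)+z^{-N}J_N(z).
\]
The trace in \eqref{res} equals $-m\int\xi(\lambda)(\lambda-z)^{-m-1}d\lambda$. By
\eqref{uk} with $k=0$, this is $-J_0^{(m)}(z)/(m-1)!$ plus a linear combination
of the powers $(-z)^{d/2-m-n-1}$, $0\leq n<d/2$. As $N$ is arbitrary, an AE of
the form \eqref{res} exists. To find its coefficients, let $z\to-\infty$ along
the real axis. By \eqref{LapPhi}, the trace then equals
\[
-\frac1{(m-1)!}\int_0^\infty t^{m-d/2}\Phi(t)e^{tz}\,dt.
\]
By Watson's lemma, the coefficients are $-\Gamma(n+m+1-d/2)\phi_n/(m-1)!$.
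According to \eqref{phig} and \eqref{rg}, they equal $\mathbf r_n^{(m)}$.

\end{document}
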